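# The equational theory of multirelations is as hard as second-order logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furusawa and Struth proved several axiom systems sound for binary multirelations and asked about decidability, axiomatisability and representability. We show that the valid equations of their c-lattice signature are many-one equivalent to the valid sentences of full second-order logic. Already for union, sequential composition and parallel composition, without constants or iteration, the valid equations are not recursively enumerable. In each of their signatures, the representable algebras are not first-order axiomatisable.

## 1. Introduction

A *multirelation* on a set $X$ is a subset $R$ of $X\times\mathcal P(X)$. Write $R(a)=\{B:(a,B)\in R\}$, and let $\mathcal M(X)$ be the set of all multirelations on $X$. Peleg's sequential and parallel compositions and their units are given by

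$$(R\cdot S)(a)=\Big\{\bigcup_{b\in B}f(b): B\in R(a),\ f(b)\in S(b)\text{ for all }b\in B\Big\},$$

$$(R\parallel S)(a)=\{B\cup C:B\in R(a),\ C\in S(a)\},\qquad 1_\sigma(a)=\{\{a\}\},\qquad 1_\pi(a)=\{\emptyset\}.$$

Sequential composition is not associative. It binds more tightly than the other operations. We use the signatures of [1]:

* The *c-monoid* signature is $\{\cdot,\parallel,1_\sigma,1_\pi\}$.
* The *c-trioid* signature adds $\cup$ and $\emptyset$.
* The *c-lattice* signature further adds $\cap$, the universal multirelation and the complement of $1_\pi$.
* What we call the *full* signature further adds complement and the iterations of c-quantales, namely the least and greatest fixpoints of $Z\mapsto S\cup R\cdot Z$.

A *signature* is a subset of the full one. A formula is *valid* if it holds in every $\mathcal M(X)$. The inequality $s\le t$ abbreviates the equation $s\cup t=t$. We work in ZFC.

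### Previous results

The main theorem of Furusawa and Struth [1] is a soundness theorem: $\mathcal M(X)$ is a boolean c-quantale, and in particular a c-lattice, a c-trioid and a c-monoid. They leave representability, axiomatisability and decidability open. They suggest an analogue of Monk's theorem [7] that representable relation algebras are not finitely axiomatisable. Later work [2, 3] finds many more laws and well-behaved subclasses, but does not settle these questions.

The strongest applicable lower bound I know is due to Knudstorp [4]. He proves that every class of Boolean algebras with an associative operator that contains the complex algebra of $(\mathcal P(\mathbb N),\cup)$ has an undecidable equational theory. Under the Boolean operations and $\parallel$, the algebra $\mathcal M(X)$ is a direct power of the complex algebra of $(\mathcal P(X),\cup)$. So his theorem gives undecidability for multirelations *with complement*. It does not cover c-trioids or c-lattices, and undecidability alone does not exclude even a finite axiomatisation.

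For comparison, the equations of binary relations in Tarski's signature are recursively enumerable (r.e.). Their complement-free fragment is decidable, even with transitive closure [5]. It becomes undecidable when transitive closure is combined with restricted complement [6].

### New results

**Theorem 1.** From a deterministic Turing machine one can compute terms $s,t$ over $\{\cup,\cdot,\parallel\}$ such that:

* if the machine does not halt on the empty tape, then $s\le t$ is valid;
* if it halts, then $s\le t$ fails in $\mathcal M(X)$ for some finite $X$.

So in every signature containing $\cup,\cdot,\parallel$, the valid equations are $\Pi^0_1$-hard, and hence not r.e. No sound extension of the c-trioid or c-lattice axioms by an r.e. set of first-order sentences proves all valid $\{\cup,\cdot,\parallel\}$-equations. Nor does any other sound, effective proof system. Since finite counterexamples can be enumerated, validity over finite sets is $\Pi^0_1$-complete.

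With intersection and the units, we determine the exact complexity.

**Theorem 2.** In every signature containing $\{\cup,\cap,\cdot,\parallel,1_\sigma,1_\pi\}$, the set of valid equations is many-one equivalent to the set of valid sentences of second-order logic with standard semantics. This includes the c-lattice signature and the full signature.

Truth in second-order arithmetic reduces to second-order validity, and there is a second-order sentence that is valid exactly if the continuum hypothesis holds (see [12]). Hence the valid c-lattice equations lie outside the arithmetical and analytical hierarchies. Moreover, there is a single c-lattice equation whose validity is equivalent to the continuum hypothesis.

Call an algebra *representable* if it embeds in a product of algebras $\mathcal M(X)$. The next theorem and its proof are unchanged if only one factor is allowed.

**Theorem 3.** In every signature containing the c-monoid signature, the representable algebras are not closed under ultraproducts, so no set of first-order sentences axiomatises them. Moreover, the valid quasi-equations are not r.e.

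The three proofs are independent.

## 2. Proof of Theorem 1

In $R\cdot S$, each point of the intermediate set makes only one choice, however many ways it was reached. We exploit this as follows. The left side of our inequality produces a graph whose nodes carry outputs. The right side must reproduce all these outputs. It has choices to spare only if the graph violates a rewriting constraint or has an infinite backward path.

### 2.1 Encoding a machine by graphs

Consider directed graphs whose edges are labelled by a finite alphabet $\Sigma$. For a word $u$ and a node $p$, let $u[p]$ be the set of endpoints of $u$-labelled paths from $p$. An *ancestor* of $q$ is a node with a possibly empty path to $q$. An *infinite backward path* from $q$ is a sequence $q=q_0,q_1,\dots$ with edges $q_{n+1}\to q_n$; repetitions are allowed.

Given pairs of words $(u_i,v_i)$, call $q$ *faulty* if $q\in u_i[p]\setminus v_i[p]$ for some $i$ and $p$. Call $q$ *free* if it has a faulty ancestor or an infinite backward path. Every free node is faulty or has a free immediate predecessor.

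**Lemma 4.** From a deterministic Turing machine one can compute $\Sigma$, pairs of nonempty words $(u_1,v_1),\dots,(u_k,v_k)$, and a nonempty word $c$ with the following properties.

1. If the machine does not halt, then in every graph the endpoint of every $c$-labelled path is free.
2. If it halts, there is a finite acyclic graph that has a $c$-labelled path and no faulty node, and in which each node has at most one incoming edge with each label.

*Proof.* We use Post's encoding of machines by rewriting [8], with a step counter added. A configuration is a word $\triangleright\alpha\xi\beta\triangleleft$, where $\xi$ is a state and $\alpha,\beta$ are tape words. Let $\square$ be the blank.

An instruction that reads $b$ in state $\xi$, writes $b'$ and enters state $\xi'$ gives the following rules:

* for a right move, $\xi b\to b'\xi'$;
* for a left move, $d\xi b\to\xi'db'$ for every tape letter $d$, and $\triangleright\xi b\to\triangleright\xi'\square b'$.

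Add the rule $\xi\triangleleft\to\xi\square\triangleleft$ for every state $\xi$.

No rule shortens a word, and a configuration admits at most one rewriting step. Applying a rule to a configuration, forwards or backwards, gives a configuration. Let $c=c_0=\triangleright\xi_0\triangleleft$ be the initial configuration. The machine halts exactly if the sequence $c_0\to c_1\to\cdots$ is finite.

Let $\Sigma$ consist of all these letters and a new letter $\#$. The pairs $(u_i,v_i)$ are $(l,r\#)$ for each rule $l\to r$, and $(\#b,b\#)$ for each $b\in\Sigma\setminus\{\#\}$.

(1) Suppose a $c_0$-path runs from $p$ to $q_0$, and $q_0$ has no faulty ancestor. On any path ending at an ancestor of $q_0$, a subpath labelled $u_i$ can be replaced by one labelled $v_i$. Such replacements turn $c_n$ into $c_{n+1}\#$. So a $c_n$-path from $p$ to an ancestor $q_n$ of $q_0$ yields a $c_{n+1}$-path from $p$ to some $q_{n+1}$, together with an edge $q_{n+1}\to q_n$. This gives an infinite backward path from $q_0$.

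(2) Let $c_T$ be the last configuration. Let $\equiv$ be the congruence on $\Sigma^*$ generated by the pairs, and let $L$ be the class of $c_0$. Every word in $L$ has the following property:

> If the word contains $j$ copies of $\#$, then erasing them gives a configuration that reaches $c_T$ in exactly $T-j$ steps.

Indeed, $c_0$ has this property, and by determinism it is preserved when a pair is applied in either direction. So words in $L$ have length at most $|c_T|+T$, and $L$ is finite.

The set $S$ of suffixes of words in $L$, including the empty word, is finite and is a union of $\equiv$-classes. Take these classes as nodes. For $\ell\in\Sigma$ and $\ell\beta\in S$, put an $\ell$-edge from the class of $\ell\beta$ to the class of $\beta$. The label and target of an edge determine its source.

There is a $u$-path from $p$ to the class of $\beta$ exactly if $u\beta\in S$ and $p$ is the class of $u\beta$. Hence there is a $c$-path. Since $u_i\beta\equiv v_i\beta$, no node is faulty. A cycle would give $u\beta\equiv\beta$ with $u$ nonempty, and so $u^n\beta\in S$ for all $n$. This is impossible. ∎

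### 2.2 The reduction with the constant $1_\pi$

Use the letters of $\Sigma$ as variables, together with new variables $x,z,w,y_1,\dots,y_k$. For a word of variables $\ell_1\cdots\ell_n$, let

$$\langle\ell_1\cdots\ell_n\rangle=(\cdots(\ell_1\cdot\ell_2)\cdots)\cdot\ell_n .$$

A *run* of this word from $a$ consists of sets $B_0=\{a\},B_1,\dots,B_n$ and choices $f_j(b)\in\ell_j(b)$ for $b\in B_{j-1}$, such that $B_j=\bigcup_{b\in B_{j-1}}f_j(b)$. The members of $\langle\ell_1\cdots\ell_n\rangle(a)$ are exactly the final sets $B_n$ of runs. Put

$$s_0=\langle xz\rangle\parallel\langle xcw\rangle\parallel\langle xv_1y_1\rangle\parallel\cdots\parallel\langle xv_ky_k\rangle ,$$

and let $m$ be the number of variable occurrences in $s_0$. Define the following terms.

* For a variable $\ell$, the term $\hat\ell$ is the parallel composition of $m$ copies of $\ell\cup1_\pi$.
* For a nonempty word $u$, the term $\hat u$ is $\langle u\rangle$ with each letter $\ell$ replaced by $\hat\ell$.
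* $F$ is the parallel composition of all $\hat\ell$ with $\ell\in\Sigma$.
* $N$ is the parallel composition of $\hat x,\ \hat x\cdot F,\ (\hat x\cdot F)\cdot F,\dots$, up to $m$ factors $F$.

Finally, put

$$J=\hat z\cup(\hat w\parallel F\cdot\hat z),\qquad K_i=(\hat u_i\parallel\hat v_i)\cdot(\hat y_i\cup\hat z),$$

$$t_0=N\cdot(J\parallel K_1\parallel\cdots\parallel K_k).$$

**Lemma 5.** If the machine does not halt, then $s_0\le t_0$ is valid.

*Proof.* Let $A\in s_0(a)$, and fix runs of the $k+2$ words that witness this. For a variable $\ell$ and a point $p$, let $\ell[p]$ be the union of the sets chosen at $p$ for occurrences of $\ell$ in these runs. There are at most $m$ such choices, possibly none. Hence $\ell[p]\in\hat\ell(p)$.

Let $V$ be the union of the intermediate sets $B_j$, $0<j<n$, of all the runs. Make $V$ a graph by putting an $\ell$-edge from $p$ to each point of $\ell[p]$, for $\ell\in\Sigma$.

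For $p\in V$ and nonempty $u\in\Sigma^*$ we have $u[p]\in\hat u(p)$. The set of all immediate successors of $p$ belongs to $F(p)$. Every node is reachable from $x[a]\subseteq V$ in at most $m$ steps, so $V\in N(a)$. Also,

$$A=\bigcup_{q\in V}\big(z[q]\cup w[q]\cup y_1[q]\cup\dots\cup y_k[q]\big).$$

At each $p\in V$, make the following choices.

* In $J$, choose $z[p]$ if $p$ is not free. If $p$ is free, choose $w[p]\cup\bigcup_{p\to q}z[q]$.
* In $K_i$, use the intermediate set $u_i[p]\cup v_i[p]$. Its points $q\in v_i[p]$ choose $y_i[q]$, and its other points $q$ choose $z[q]$.

The union of the resulting sets belongs to $t_0(a)$ and is contained in $A$. We check that it covers $A$.

If $y_i[q]\ne\emptyset$, the run of $xv_iy_i$ shows that $q\in v_i[p]$ for some $p\in V$. So $K_i$ covers $y_i[q]$.

If $w[q]\ne\emptyset$, then $q$ is the endpoint of a $c$-path. It is free by Lemma 4, so $J$ at $q$ covers $w[q]$.

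Finally, consider $z[q]$. If $q$ is not free, $J$ at $q$ covers it. If $q$ is faulty, some $K_i$ covers it. Otherwise $q$ has a free immediate predecessor $p$, and $J$ at $p$ covers it. ∎

**Lemma 6.** If the machine halts, there are an assignment over a finite set, a point $a$ and a set $A\in s_0(a)$ such that no member of $t_0(a)$ includes $A$.

*Proof.* Let $V$ be the graph from Lemma 4(2). Let $X$ be the disjoint union of $\{a\}$, $V$ and $V\times\{z,w,y_1,\dots,y_k\}$. Put $x(a)=\{V\}$. For $p\in V$, put

$$\ell(p)=\{\ell[p]\}\quad(\ell\in\Sigma),\qquad e(p)=\{\{(p,e)\}\}\quad(e\in\{z,w,y_1,\dots,y_k\}).$$

The variables contain no other pairs. The unique $A\in s_0(a)$ consists of:

* the points $(q,z)$ for all $q\in V$;
* the points $(q,w)$ for all endpoints $q$ of $c$-paths;
* the points $(q,y_i)$ for all $i$ and all endpoints $q$ of $v_i$-paths.

Suppose some member of $t_0(a)$ includes $A$, and fix choices witnessing this. They include a set $V'\in N(a)$, necessarily a subset of $V$. At each $p\in V'$ they select one of the two alternatives of $J$.

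First, no $K_i$ outputs a point $(q,z)$. Suppose it does so at $p$. Then $q\in u_i[p]\cup v_i[p]=v_i[p]$, so $(q,y_i)\in A$. This point can be output only by $K_i$ at a node $p'$ with $q\in v_i[p']$. Uniqueness of incoming edges gives $p'=p$. But in $K_i$ at $p$, the point $q$ makes a single choice among $\emptyset$, $\{(q,y_i)\}$ and $\{(q,z)\}$. It cannot output both points.

Next, every $p\in V$ lies in $V'$ and selects the first alternative of $J$. We prove this by induction along the finite acyclic graph. The point $(p,z)$ must be output either by the first alternative at $p$ or by the second alternative at an immediate predecessor. The induction hypothesis excludes the latter.

So the second alternative is never selected, and no point $(q,w)$ is output. But $A$ contains such a point, because there is a $c$-path. ∎

### 2.3 Removing the constant

The term $t_0$ is built by $\cup,\cdot,\parallel$ from *blocks* $\ell\cup1_\pi$. Let $h$ be the number of block occurrences in it. Take new variables $o$ and $\iota$, and write $o^1=o$ and $o^{j+1}=o\cdot o^j$. For a term $g$, obtain $g'$ by replacing every old variable $\ell$ by $\ell\parallel o$, and $1_\pi$ by $o$. Put

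$$Z=\iota\parallel o^{h+1},\qquad s=s_0'\cdot Z,\qquad t=t_0'\cdot(Z\cup o^1\cup\dots\cup o^{h+1+m}).$$

These terms contain no constants.

Suppose the machine halts. Extend the assignment of Lemma 6 by $o=1_\pi$ and $\iota=1_\sigma$. Then $s=s_0$ and $t=t_0\cdot(1_\sigma\cup1_\pi)$. Every member of $t(a)$ is a subset of a member of $t_0(a)$, so $s\le t$ fails.

Now suppose the machine does not halt, and let $A\in s(a)$ in some $\mathcal M(X)$. Then $A=\bigcup_{b\in C}A_b$ for some $C\in s_0'(a)$ and sets $A_b\in Z(b)$. Fix runs witnessing $C\in s_0'(a)$, with each letter $\ell$ read as $\ell\parallel o$. Let $Y$ be the set of all points in these runs, including $a$ and the points of $C$.

For $1\le d\le h+1$, define

$$G_d=\{b\in X: o^j(b)\text{ has a member included in }A\text{, for some } d\le j\le h+1+m\}.$$

These sets decrease as $d$ grows. We claim that $Y\subseteq G_{h+1}$. In a run $B_0,\dots,B_n$, each $b\in B_n$ has a member of $o^{h+1}(b)$ included in $A$. Each $b\in B_{j-1}$ has a member of $o(b)$ included in $B_j$. By backward induction, each $b\in B_j$ has a member of $o^{h+1+n-j}(b)$ included in $A$. Since $n\le m$, the claim follows.

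Interpret each old variable $\ell$ in $\mathcal M(Y)$ as $(\ell\parallel o)\cap(Y\times\mathcal P(Y))$, and write $g^Y$ for the resulting value of a term $g$. The fixed runs show that $C\in s_0^Y(a)$. By Lemma 5, $C\in t_0^Y(a)$.

**Claim.** Let $g$ be built from $e$ block occurrences, let $e<d\le h+1$, and let $b\in G_d$. Suppose that $B=\emptyset$, or that $b\in Y$ and $B\in g^Y(b)$. Then some $B'\in g'(b)$ satisfies $B\subseteq B'\subseteq G_{d-e}$.

We use induction on $g$.

* Let $g$ be a block. If $B\ne\emptyset$, take $B'=B$. If $B=\emptyset$, take a member of $o(b)$ included in $G_{d-1}$. One exists because $b\in G_d$ and $d\ge2$.
* For $g_1\cup g_2$, apply the induction hypothesis to an operand that supplies $B$, or to either operand if $B=\emptyset$.
* For $g_1\parallel g_2$, apply it to the two parts of $B$ (both empty if $B=\emptyset$) and take the union.
* Let $g=g_1\cdot g_2$, where $g_1$ has $e_1$ blocks. Let $I$ be the intermediate set witnessing $B$, taking $I=\emptyset$ if $B=\emptyset$. Obtain $I'\in g_1'(b)$ with $I\subseteq I'\subseteq G_{d-e_1}$. Apply the hypothesis for $g_2$ at each point of $I$ with its chosen set, and at each point of $I'\setminus I$ with $\emptyset$. Let $B'$ be the union of the results.

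This proves the claim. It gives $C'\in t_0'(a)$ with $C\subseteq C'\subseteq G_1$. Let each $b\in C$ choose $A_b$, and let each $b\in C'\setminus C$ choose a subset of $A$ belonging to some $o^j(b)$ with $j\le h+1+m$. This shows that $A\in t(a)$, and Theorem 1 is proved. ∎

## 3. Proof of Theorem 2

### 3.1 The upper bound

Given an equation in the full signature, form the second-order sentence that says the following.

> For all sets $X,Y$ and every $\varepsilon\subseteq X\times Y$ such that $y\mapsto\{x:x\mathrel\varepsilon y\}$ is a bijection from $Y$ onto $\mathcal P(X)$, and for all values $R\subseteq X\times Y$ of the variables, the two sides are equal.

Every operation is second-order definable in this coding. Sequential composition uses a quantifier over choice functions, and the fixpoints use quantifiers over subsets of $X\times Y$. The sentence is valid exactly if the equation is.

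### 3.2 From second-order sentences to relational conditions

This step combines two classical ideas: reducing second-order logic to a single power-set condition [9, 10], and coding variable assignments by projections [11].

Here a *structure* is a nonempty set $D$ with finitely many binary relations, including $P$ and $E$. Write $R[d]=\{e:dRe\}$. Call the structure *rich* if, for every $d\in D$ and $Z\subseteq P[d]$, some $e\in D$ satisfies

$$Z=\{p\in P[d]:pEe\}.$$

Let $E^c$ be the complement of $E$. An element $e$ fails to code $Z$ in this sense exactly if it belongs to

$$\bigcup_{p\in Z}E^c[p]\ \cup\bigcup_{p\in P[d]\setminus Z}E[p].\tag{1}$$

So a structure is rich exactly if none of the sets (1) equals $D$.

An *expression* is built from relation symbols, the identity relation $I$ and the universal relation $T$, using union and relational composition ( $;$ ). A *system* is a finite set of conditions $u\subseteq v$ or $u\cap v=\emptyset$, where $u$ and $v$ are expressions.

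**Lemma 7.** From a second-order sentence $\varphi$ one can compute a system $\Delta$ such that $\varphi$ is satisfiable exactly if $\Delta$ has a rich model.

*Proof.* Quantify the nonlogical symbols of $\varphi$ existentially and replace functions by their graphs. We may then assume that $\varphi$ uses only individual variables and relation variables of arities $1,\dots,n$.

Use binary symbols $P,E,K,L_1,\dots,L_n$. Let $\theta$ be the first-order sentence asserting that there is $d$ with the following two properties, where $M=K[d]$.

1. $M$ is nonempty, each $L_i$ is a function $D\to M$, and $(L_1,\dots,L_n)$ maps $P[d]$ onto $M^n$.
2. The following translation of $\varphi$ holds. Individual quantifiers are restricted to $M$. Each relation variable $S$ becomes an individual variable $e_S$ ranging over $D$. Each atom $S(x_1,\dots,x_j)$ becomes
$$\exists p\,\big(dPp\wedge pEe_S\wedge pL_1x_1\wedge\dots\wedge pL_jx_j\big).$$

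In a rich structure with property 1, the coded $j$-ary relations are exactly all the $j$-ary relations on $M$. So a rich model of $\theta$ yields a model of $\varphi$.

Conversely, a model $M$ of $\varphi$ yields an infinite rich model of $\theta$. Take an infinite $D$ containing disjoint copies of $M$, $M^n$ and $\mathcal P(M^n)$. Put $K[d]=M$ and $P[d]=M^n$ for all $d$. Let $E$ be membership, and let the $L_i$ extend the projections.

It remains to find a system $\Delta$ whose models all satisfy $\theta$, and such that every infinite model of $\theta$ expands to a model of $\Delta$.

Using fresh symbols, a system can name the value of any expression by two inclusions. It can name a complement by

$$T\subseteq R\cup R^c,\qquad R\cap R^c=\emptyset,$$

and hence it can also name intersections. It can say that $S$ is the converse $R^\smile$ by

$$(R;S^c)\cap I=\emptyset,\qquad (R^c;S)\cap I=\emptyset .$$

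We may therefore use these operations freely.

Write $\theta$ using $\neg,\wedge,\exists$ and variables $x_1,\dots,x_k$, where $k\ge2$. Take new symbols $Q_1,\dots,Q_k$, put $C_i=\bigcap_{j\ne i}(Q_j;Q_j^\smile)$, and require

$$Q_i^\smile;Q_i\subseteq I,\qquad T\subseteq Q_i;T,\qquad T\subseteq C_i;Q_i .$$

The first two conditions make each $Q_i$ a total function, so each $d$ codes the assignment $x_i\mapsto Q_i(d)$. The third says that changing one value of a coded assignment gives a coded assignment. If $D$ is infinite, a bijection $D\to D^k$ meets these conditions. Define

$$V_{x_iRx_j}=I\cap(Q_i;R;Q_j^\smile),\qquad V_{\neg\psi}=I\setminus V_\psi,$$

$$V_{\psi\wedge\chi}=V_\psi\cap V_\chi,\qquad V_{\exists x_i\psi}=I\cap(C_i;V_\psi;T),$$

using $R=I$ for equality. By induction, $(d,d)\in V_\psi$ exactly if the assignment coded by $d$ satisfies $\psi$. Adding the condition $I\subseteq V_\theta$ completes $\Delta$. ∎

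We may assume that $\Delta$ names $E^c$. We may also assume that it contains the trivially true condition $R\subseteq T$ for each of its relation symbols $R$.

### 3.3 From a system to one inequality

As in other hypothesis-elimination arguments (for example [6]), one side of the inequality will detect violated conditions. The important point is that multirelations can detect non-inclusion without using complement.

Use the relation symbols of $\Delta$ as variables, together with new variables $x$ and $r$. In the intended assignment, $x$ leads from an extra point $a$ to the domain $D$, and $r$ leads back to $a$. Put

$$\kappa=1_\sigma\cup(r\cap1_\pi),\qquad\delta=1_\sigma\cup1_\pi.$$

Translate expressions into terms by

$$R^\circ=R\cdot\kappa,\quad I^\circ=1_\sigma,\quad T^\circ=r\cdot(x\cdot\kappa),\quad (u;v)^\circ=u^\circ\cdot v^\circ,\quad(u\cup v)^\circ=u^\circ\parallel v^\circ .$$

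Define the tests

$$\begin{aligned}
\tau_{u\subseteq v}&=\big((u^\circ\parallel v^\circ)\cdot(1_\sigma\cup r)\big)\cap(v^\circ\parallel r),\\
\tau_{u\cap v=\emptyset}&=\big((u^\circ\cdot\delta\cap v^\circ\cdot\delta)\cdot r\big)\cap r,\\
\tau_{\rm rich}&=\big(P^\circ\cdot(E^\circ\cup(E^c)^\circ)\big)\cap T^\circ .
\end{aligned}$$

Let $\tau$ be the union of $\tau_{\rm rich}$ and the tests for all conditions in $\Delta$. With $R$ ranging over the relation symbols of $\Delta$, put

$$s=1_\sigma\cap x\cdot\Big(r\cap\bigcap_R(r\parallel R\cdot r)\Big),\qquad t=x\cdot\big(1_\pi\cup(\tau\cdot1_\pi\parallel r)\big).$$

**Lemma 8.** The system $\Delta$ has a rich model exactly if $s\le t$ is not valid.

*Proof.* Let $D$ be a rich model of $\Delta$, and let $X=D\cup\{a\}$ with $a\notin D$. Assign

$$x=\{(a,D)\},\qquad r=\{(d,\{a\}):d\in D\},\qquad R=\{(d,R[d]):d\in D\}.$$

Then $\{a\}\in s(a)$. By induction, $u^\circ(d)=\{u[d]\}$ for every expression $u$ and every $d\in D$. We check that every test is empty at every $d\in D$.

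* For a condition $u\subseteq v$, we have $u[d]\cup v[d]=v[d]$. A member of the test would equal $v[d]\cup\{a\}$ and would arise from $v[d]$ by replacing some points by $a$. This is impossible, because a replaced point is lost.
* For a condition $u\cap v=\emptyset$, the only common subset of $u[d]$ and $v[d]$ is empty. Composing with $r$ gives $\emptyset$, which is not in $r(d)$.
* A member of $\tau_{\rm rich}(d)$ would be a set (1) equal to $D$.

Hence $t(a)=\{\emptyset\}$, and $s\le t$ fails.

Conversely, suppose that $A\in s(a)\setminus t(a)$ under an arbitrary assignment. Then $A=\{a\}$. Call a point $b$ *safe* if $r(b)$ contains $\emptyset$ or $\{a\}$, and put $H=\{b:\{a\}\in r(b)\}$.

Since $\{a\}\in s(a)$, there are a set $B\in x(a)$ and sets

$$f(b)\in r(b)\cap\bigcap_R(r\parallel R\cdot r)(b)\qquad(b\in B)$$

whose union is $\{a\}$. So all points of $B$ are safe, and $D:=B\cap H$ is nonempty. Also, for each $d\in D$ and each $R$, we can choose a set $R_d\in R(d)$ consisting of safe points. Define $R[d]=R_d\cap H$.

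On a set of safe points, $\kappa$ can keep the points in $H$ and send the others to $\emptyset$. Therefore

$$R[d]\in R^\circ(d)\quad\text{and}\quad D\in T^\circ(d)\qquad(d\in D).\tag{2}$$

Furthermore,

$$\tau(d)=\emptyset\qquad(d\in D).\tag{3}$$

Otherwise, in $t$, the point $d$ could choose $\{a\}$ and all other points of $B$ could choose $\emptyset$. This would give $\{a\}\in t(a)$.

Let $d\in D$, $Y\in u^\circ(d)$ and $W\in v^\circ(d)$, with $Y\subseteq H$. We make two observations.

* If $Y\not\subseteq W$, then $W\cup\{a\}\in\tau_{u\subseteq v}(d)$. To see this, keep the points of $W$ and send the points of $Y\setminus W$ to $\{a\}$.
* If $b\in Y\cap W$, then $\{a\}\in\tau_{u\cap v=\emptyset}(d)$. To see this, use $\delta$ to shrink both sets to $\{b\}$.

Apply the first observation to the conditions $R\subseteq T$. By (2) and (3), it gives $R[d]\subseteq D$ for all $d\in D$. So we have defined a structure on $D$.

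By (2) and induction, $u[d]\in u^\circ(d)$ for every expression $u$ and every $d\in D$. The two observations and (3) now show that the structure satisfies $\Delta$.

Finally, every set (1) belongs to $\big(P^\circ\cdot(E^\circ\cup(E^c)^\circ)\big)(d)$. If one of them equalled $D$, then $D\in\tau_{\rm rich}(d)$, contrary to (3). So the structure is rich. ∎

Applying Lemmas 7 and 8 to $\neg\varphi$ gives an equation over $\{\cup,\cap,\cdot,\parallel,1_\sigma,1_\pi\}$ that is valid exactly if $\varphi$ is valid. Together with §3.1, this proves Theorem 2. ∎

## 4. Proof of Theorem 3

Let $\Gamma$ be a finite set of variables consisting of group generators and their formal inverses. Read nonempty words over $\Gamma$ as left-bracketed sequential products, and the empty word as $1_\sigma$. Take new variables $x,r,y$. Let $H_0$ consist of the equations

$$x\cdot r=1_\sigma,\qquad r\cdot1_\pi=1_\pi,$$

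$$g\cdot g^{-1}=1_\sigma,\qquad g\cdot r=r,\qquad x\cdot(1_\sigma\parallel g)=x\qquad(g\in\Gamma).$$

For each word $w$, take three further variables $e_1,e_2,e_3$ specific to $w$. Let $H_w$ consist of

$$e_1\parallel e_2\parallel e_3=1_\sigma,\qquad e_i\cdot(w\cdot e_i)=1_\pi\quad(i=1,2,3).$$

Put $q=x\cdot(r\cdot y)$, and let $C$ be the equation $q\parallel y=q$.

**Lemma 9.** Suppose $H_0$ holds under an assignment in $\mathcal M(X)$.

1. Each $g\in\Gamma$ has the form $g(b)=\{\{b^g\}\}$ for a permutation $b\mapsto b^g$ of $X$, and $g^{-1}$ gives the inverse permutation.
2. If $H_w$ holds, then the permutation $w$ has no fixed point.
3. If the group generated by these permutations has no finite orbit, then $C$ holds.

*Proof.* (1) Since $g\cdot g^{-1}=g^{-1}\cdot g=1_\sigma$, the families $g(b)$ and $g^{-1}(b)$ are nonempty for every $b$. Consequently the binary relations $\{(b,c):c\in\bigcup g(b)\}$ and $\{(b,c):c\in\bigcup g^{-1}(b)\}$ compose to the identity in both orders. So they are mutually inverse bijections. Also $\emptyset\notin g(b)$, because $\emptyset\notin1_\sigma(b)$.

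(2) For each $b$, some $e_i(b)$ contains $\{b\}$. If $b^w=b$, then $\{b\}\in(e_i\cdot(w\cdot e_i))(b)$, contrary to $H_w$.

(3) Fix $a$. For $B\in x(a)$, put $B^+=\{b\in B:\{a\}\in r(b)\}$. Every $r(b)$ is nonempty, and $(x\cdot r)(a)=\{\{a\}\}$. Hence $r(b)\subseteq\{\emptyset,\{a\}\}$ for $b\in B$. Moreover, every choice of $r$-sets on $B$ selects $\{a\}$ at least once. One such choice selects it at every point of $B^+$.

It follows that $q(a)$ consists exactly of the unions of nonempty families of at most $|B^+|$ members of $y(a)$, as $B$ ranges over $x(a)$. Repeating a member of a family shows that $q\subseteq q\parallel y$.

For the reverse inclusion, it suffices to show that whenever $B^+$ is finite, some $B_1\in x(a)$ has $|B_1^+|>|B^+|$. A finite nonempty set is not invariant under the group, so $(B^+)^g\not\subseteq B^+$ for some $g\in\Gamma$. By $H_0$, the set $B_1=B\cup B^g$ belongs to $x(a)$, and $r(b^g)=r(b)$ for all $b$. Hence $B_1^+\supsetneq B^+$. ∎

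**Lemma 10.** Interpret the generators in a finite group $G$. There is an assignment in some $\mathcal M(X)$ that refutes $C$ and satisfies:

* $H_0$;
* $w=1_\sigma$ for every word $w$ that is trivial in $G$;
* $H_w$ for every word $w$ that is nontrivial in $G$.

*Proof.* Let $X=\mathbb N\times G$, with the generators acting by right multiplication on the second coordinate. Choose a bijection $a\mapsto O_a$ from $X$ onto the set of fibres $\{n\}\times G$. Put

$$x(a)=\{O_a\},\qquad r(b)=\{\{a\}\}\ \ (b\in O_a),\qquad y(a)=\{\{b\}:b\in X\}.$$

Then $H_0$ holds, and trivial words evaluate to $1_\sigma$.

A nontrivial word $w$ has no fixed point. Colour its cycles with three colours so that $b$ and $b^w$ always have different colours. Put $e_i(b)=\{\{b\}\}$ if $b$ has colour $i$, and $e_i(b)=\{\emptyset\}$ otherwise. Then $H_w$ holds.

Members of $q(a)$ have at most $|G|$ points, whereas $(q\parallel y)(a)$ has a member with $|G|+1$ points. So $C$ fails. ∎

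*Ultraproducts.* Take one generator $g$. By Lemma 9, every $\mathcal M(X)$ satisfies the infinitary implication

$$H_0\wedge\bigwedge_{j\ge1}H_{g^j}\ \Longrightarrow\ C.$$

Products and subalgebras inherit this implication, so all representable algebras satisfy it.

For each $n\ge2$, Lemma 10 with $G=\mathbb Z/n\mathbb Z$ gives an assignment that satisfies $H_0$ and $H_{g^j}$ for $1\le j<n$, and refutes $C$. By Łoś's theorem, a nonprincipal ultraproduct of these algebras and assignments satisfies all the premises and refutes $C$. So this ultraproduct is not representable.

*Quasi-equations.* We use Slobodskoi's theorem [13], as stated in [14, §2]: there is a finitely presented group $\langle A\mid\mathcal R\rangle$ for which the set of words having nontrivial image in some finite quotient is r.e. but not recursive. The complement of this set is therefore not r.e. For a word $w$, consider the quasi-equation

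$$H_0\wedge H_w\wedge\bigwedge_{\rho\in\mathcal R}(\rho=1_\sigma)\ \Longrightarrow\ C.$$

If $w$ is nontrivial in a finite quotient, Lemma 10 refutes it. Conversely, if it fails, Lemma 9 gives an action of the group on a finite orbit on which $w$ has no fixed point. Then $w$ is nontrivial in a finite quotient.

So the quasi-equation is valid exactly if $w$ is trivial in every finite quotient. This proves Theorem 3. ∎

## 5. Remaining questions

For $\{\cup,\cdot,\parallel\}$ and for the c-trioid signature, Theorem 1 gives the exact complexity over finite sets, but only a lower bound over arbitrary sets. For the c-monoid signature, Theorem 3 concerns representability and quasi-equations. It leaves open whether the equations of that signature are decidable.
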